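\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LX}{\mathcal{X}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LT}{\mathcal{T}}
\newcommand{\LE}{\mathcal{E}}
\newcommand{\LW}{\mathcal{W}}
\newcommand{\Sol}{\mathsf{S}}
\newcommand{\Mob}{\mathsf{S}^{\mathrm{Mob}}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Cat}{\mathrm{Cat}}
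\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bs}{\boldsymbol}

\begin{document}
\title{Classification of BPZ solutions for dual SLE speeds\\ and for the whole Kac table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dub\'edat's commutation relation allows Schramm--Loewner evolutions (SLE) of speeds $\kappa$ and $16/\kappa$ to grow in the same domain. Their partition functions solve Belavin--Polyakov--Zamolodchikov (BPZ) equations that contain both level-two degenerate fields. We determine the solution spaces of these equations for every $\kappa>0$. More generally, we treat BPZ equations of any order with fields anywhere in the Kac table. No growth condition is assumed. We find the Jordan form of the dilation operator on translation-invariant solutions, and the dimension of the space of M\"obius-covariant solutions.

For two speeds and irrational $\kappa$, this dimension is a product of two Catalan numbers. The product formula fails at every rational $\kappa$, and we give the exact correction in terms of multiplicities of tilting modules. The proof converts the equations into a first-order system, identifies the matrices of the Ward operators with Virasoro generators on a fusion product, and reduces the problem with $n$ points to problems with two points.
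\end{abstract}

\tableofcontents

\section{Introduction}

Dub\'edat~\cite{Dub07} asked when several SLE curves in one domain can be sampled in any order. He found that two curves can commute only if their speeds are equal or dual, that is, $\kappa'=\kappa$ or $\kappa'=16/\kappa$; see also~\cite{Gra07}. In both cases the drifts are logarithmic derivatives of a partition function, which solves the level-two BPZ equations~\cite{BPZ84}. The two speeds correspond to the degenerate fields $(1,2)$ and $(2,1)$ of the same conformal field theory. The first step in classifying commuting systems is therefore to count the solutions with a prescribed conformal covariance.

For a single speed this count is well understood. Flores and Kleban~\cite{FK15} showed that, for $\kappa\in(0,8)$, the M\"obius-covariant solutions with power-law growth form a space of Catalan dimension. Chen, Huang and Wu~\cite{CHW26}, following the radial work~\cite{HW26}, removed the growth condition, reached $\kappa=8$, and classified the solutions according to each Ward identity. For higher-order equations in the first row of the Kac table, solutions were constructed for irrational $\kappa$ in~\cite{KP20,Pel20}.

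When both speeds occur, Coulomb gas integrals with two kinds of screening variables~\cite{DF84} suggest a product of two Catalan numbers. For irrational $\kappa$, this agrees with the semisimple fusion rules proved in~\cite{CJORY21}. To our knowledge, the dimension was not known for rational $\kappa$. This includes the pairs $(2,8)$, $(8/3,6)$ and $(3,16/3)$ that come from lattice models. In this article, we solve the problem for all $\kappa>0$, and for all fields in the Kac table.

\paragraph*{BPZ system.}
Fix $\kappa>0$ and set
\[
t=\frac{\kappa}{4},\qquad c=13-6t-\frac6t,\qquad \Delta(\mu)=\frac{\mu^2-(t-1)^2}{4t},\qquad h_{r,s}=\Delta(rt-s).
\]
Let $L_k$ be the Virasoro generators at central charge $c$, and let $\fn_k$ be the span of $\{L_{-m}:m\ge k\}$. For $r,s\ge1$, the Verma module of weight $h_{r,s}$ has a singular vector at level $rs$, unique up to a scalar. It is produced by an element $S_{r,s}\in U(\fn_1)$ in which $L_{-1}^{rs}$ has coefficient one~\cite{FF90,IK11}.

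Fix $n\ge2$ and labels $(r_1,s_1),\ldots,(r_n,s_n)$, and write $h_j=h_{r_j,s_j}$. On $\LX_n=\{x_1<\cdots<x_n\}\subset\R^n$, define
\[
\LL_{-1}^{(j)}=\partial_j,\qquad
\LL_{-m}^{(j)}=\sum_{i\ne j}\left(\frac{(m-1)h_i}{(x_i-x_j)^m}-\frac{\partial_i}{(x_i-x_j)^{m-1}}\right),\qquad m\ge2.
\]
Let $\LD_j$ be the operator obtained from $S_{r_j,s_j}$ by replacing each $L_{-m}$ with $\LL^{(j)}_{-m}$. The BPZ system is
\begin{equation}\label{eqn::BPZ}
\LD_j\LZ=0,\qquad\text{for all }1\le j\le n.
\end{equation}
For the labels $(1,2)$ and $(2,1)$, the $j$-th equation reads
\begin{equation}\label{eqn::BPZ_two}
\frac{\kappa_j}{2}\partial_j^2\LZ+\sum_{i\ne j}\left(\frac{2}{x_i-x_j}\partial_i\LZ-\frac{2h_i}{(x_i-x_j)^2}\LZ\right)=0,
\end{equation}
with $\kappa_j=\kappa$ and $\kappa_j=16/\kappa$ respectively. The three Ward operators are
\[
\LT=\sum_j\partial_j,\qquad \LE=\sum_j(x_j\partial_j+h_j),\qquad \LW=\sum_j(x_j^2\partial_j+2h_jx_j).
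\]
Let $\Sol$ be the space of smooth complex-valued solutions of~\eqref{eqn::BPZ} on $\LX_n$, and define
\[
\Sol^{(0)}=\Sol\cap\ker\LT,\qquad \Sol^{(0;h)}=\Sol^{(0)}\cap\ker(\LE-h),\qquad \Mob=\Sol^{(0;0)}\cap\ker\LW.
\]
The operator $\LE$ preserves $\Sol^{(0)}$. All coefficients are real, so for real $h$ the dimensions below are also those of the real solution spaces. Dub\'edat's chordal partition functions are the positive elements of the spaces $\Sol^{(0;h)}$ for~\eqref{eqn::BPZ_two}.

We obtain the following results.
\begin{itemize}
\item Theorem~\ref{thm::rank} gives the dimension of $\Sol$ for arbitrary labels.
\item Theorem~\ref{thm::dilation} gives the Jordan form of $\LE$ on $\Sol^{(0)}$, and hence every scaling exponent with its multiplicity.
\item Theorem~\ref{thm::Mobius} gives the dimension of $\Mob$.
\item Corollary~\ref{cor::dual} specializes these results to SLEs with dual speeds.
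\end{itemize}
We do not describe the cone of positive solutions. At rational $\kappa$, Theorems~\ref{thm::dilation} and~\ref{thm::Mobius} are restricted to the admissible labels defined below.

Our starting point is the method of~\cite{CHW26}. A triangular change of derivative coordinates turns the BPZ system into a compatible first-order system, and the Ward operators become finite matrices. For a single speed, that system is of Knizhnik--Zamolodchikov type and the matrices can be written down. For two speeds we have no such closed form. We instead identify the matrices, up to conjugation, with Virasoro generators on Nahm's special space~\cite{Nah94} of a fusion product. The first-order system is what shows that every solution arises in this way.

We then use results of McRae--Sopin~\cite{MS24} and McRae--Yang~\cite{MY20} on the two level-two modules. The idea of organizing their fusion products by tilting modules is taken from~\cite{MY23}; see also~\cite{Xu26}, and~\cite{RP07} for the physics background. Our main new step is to regroup these modules so that the $n$-point system becomes an integer combination of two-point systems, which are ordinary Euler equations.

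\subsection{Full solution space}
Set $\sI=\{\bs\beta\in\Z^n:0\le\beta_j<r_js_j\text{ for all }j\}$.

\begin{theorem}\label{thm::rank}
Fix $n\ge2$, $\kappa>0$ and arbitrary labels. For every $\bs x\in\LX_n$, the map $\LZ\mapsto(\partial^{\bs\beta}\LZ(\bs x))_{\bs\beta\in\sI}$ is an isomorphism from $\Sol$ onto $\C^{\sI}$. In particular,
\[
\dim\Sol=\prod_{j=1}^n r_js_j .
\]
\end{theorem}

We prove Theorem~\ref{thm::rank} in Section~\ref{subsec::first_order}. When all labels equal $(1,2)$, it is the formula $2^n$ of~\cite{CHW26}. The upper bound is the counterpart of Nahm's inequality~\cite{Nah94}.

\subsection{First and second Ward identities}
If $\kappa$ is rational, write $t=p/q$ with $p,q$ coprime positive integers. Otherwise set $p=q=\infty$. We call a label $(r,s)$ \emph{admissible} if
\[
r\le q\text{ and }s\le p,\qquad\text{or}\qquad r\le q\text{ and }p\mid s,\qquad\text{or}\qquad q\mid r\text{ and }s\le p.
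\]
The first alternative is the Kac table together with its boundary. The labels $(1,2)$ and $(2,1)$ are admissible for every $\kappa$, and all labels are admissible for irrational $\kappa$.

Decompose each $s\ge1$ as $s=u+a$ and each $r\ge1$ as $r=v+b$, where
\begin{equation}\label{eqn::uv}
u=\begin{cases}s,&s<p,\\ p\lfloor s/p\rfloor,&s\ge p,\end{cases}
\qquad\qquad
v=\begin{cases}r,&r<q,\\ q\lfloor r/q\rfloor,&r\ge q.\end{cases}
\end{equation}
Let $\chi_s=z^{s-1}+z^{s-3}+\cdots+z^{1-s}$. Set $\tau_s=\chi_u$ if $a=0$, and $\tau_s=\chi_{u+a}+\chi_{u-a}$ if $a>0$. Define $\widetilde\tau_r$ in the same way from $(v,b)$. The labels determine integers $\sB_s,\sD_s,\widetilde\sB_r,\widetilde\sD_r$ through
\begin{equation}\label{eqn::multiplicities}
\prod_{j=1}^n\chi_{s_j}=\sum_{s\ge1}\sB_s\chi_s=\sum_{s\ge1}\sD_s\tau_s,\qquad
\prod_{j=1}^n\chi_{r_j}=\sum_{r\ge1}\widetilde\sB_r\chi_r=\sum_{r\ge1}\widetilde\sD_r\widetilde\tau_r.
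\end{equation}
For admissible labels they are nonnegative. We set $\sD_0=\widetilde\sD_0=0$. Finally, define
\begin{equation}\label{eqn::ell}
\ell=\max\bigl(1,\min(\lfloor u/p\rfloor,\lfloor v/q\rfloor)\bigr),\qquad \mu_0=|vt-u|,\qquad \mu_l=\mu_0+2lp\quad\text{for }0<l<\ell,
\end{equation}
and
\begin{equation}\label{eqn::f}
f_{r,s}(h)=\prod_{l=0}^{\ell-1}\ \prod_{\alpha\in\{a,-a\}}\ \prod_{\beta\in\{b,-b\}}\bigl(h-\Delta(\mu_l+\alpha+\beta t)\bigr).
\end{equation}
Here $\{a,-a\}$ has one element when $a=0$, and likewise for $b$.

\begin{theorem}\label{thm::dilation}
Fix $n\ge2$, $\kappa>0$ and admissible labels. There is an isomorphism
\[
\Sol^{(0)}\cong\bigoplus_{r,s\ge1}\bigl(\C[h]/(f_{r,s})\bigr)^{\oplus\widetilde\sD_r\sD_s}
\]
under which $\LE$ becomes multiplication by $h$. In particular,
\[
\dim\Sol^{(0;h)}=\sum_{r,s:\ f_{r,s}(h)=0}\widetilde\sD_r\sD_s .
\]
The polynomial $f_{r,s}$ has a multiple root if and only if $vt=u$ and $(a,b)\ne(0,0)$. Every multiple root is double.
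\end{theorem}

We prove Theorem~\ref{thm::dilation} in Section~\ref{subsec::reduction}. For irrational $\kappa$, we have $f_{r,s}(h)=h-h_{r,s}$. Two further effects appear at rational $\kappa$. Double roots give logarithmic solutions, as observed for $\kappa=8$ in~\cite{CHW26}. The factors with $l\ge1$ give additional translation-invariant solutions, which have no counterpart at nearby irrational $\kappa$.

\subsection{Third Ward identity}

\begin{theorem}\label{thm::Mobius}
Fix $n\ge2$, $\kappa>0$ and admissible labels. Then
\begin{equation}\label{eqn::Mobius}
\dim\Mob=\widetilde\sB_1\sB_1+\sum_{k\ge1,\ k\ne2}\widetilde\sD_{kq-1}\sD_{kp-1},
\end{equation}
where the sum is absent for irrational $\kappa$.
\end{theorem}

We prove Theorem~\ref{thm::Mobius} in Section~\ref{subsec::reduction}. The first term is the number of invariants of $\mathfrak{sl}_2\times\mathfrak{sl}_2$ in the corresponding tensor product. The correction can be computed from the usual Clebsch--Gordan multiplicities:
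\begin{equation}\label{eqn::alternating}
\sD_{kp-1}=\sum_{l\ge0}\bigl(\sB_{(k+2l)p-1}-\sB_{(k+2l)p+1}\bigr),\qquad \sB_0:=0,
\end{equation}
and similarly for $\widetilde\sD_{kq-1}$. For comparison, if all labels lie inside the Kac table of the $(p,q)$ minimal model, its fusion rules give $\widetilde\sD_1\sD_1+\widetilde\sD_{q-1}\sD_{p-1}$ conformal blocks. Those blocks satisfy two null-vector equations at each point, whereas~\eqref{eqn::BPZ} imposes one.

\subsection{Dual speeds}
Write $\Cat_N=\frac1{N+1}\binom{2N}{N}$ for integer $N$, and $\Cat_N=0$ otherwise.

\begin{corollary}\label{cor::dual}
Fix $\kappa>0$. Consider~\eqref{eqn::BPZ_two} with $n_1$ points of speed $\kappa$ and $n_2$ points of speed $16/\kappa$, placed in any order.
\begin{itemize}
\item We have $\dim\Sol^{(0)}\ge\binom{n_1}{\lfloor n_1/2\rfloor}\binom{n_2}{\lfloor n_2/2\rfloor}$, with equality if and only if $n_1\le2p-2$ or $n_2\le2q-2$.
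\item We have
\[
\dim\Mob=\Cat_{n_1/2}\Cat_{n_2/2}+\sum_{k\ge1,\ k\ne2}\widetilde\sD_{kq-1}\sD_{kp-1}.
\]
For every rational $\kappa$, the sum is positive when $(n_1,n_2)=(4p-2,4q-2)$.
\end{itemize}
\end{corollary}

Some values are listed below.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
(\kappa,16/\kappa)&(3,16/3)&(2,8)&(2,8)&(8/3,6)&(8/3,6)\\
\hline
(n_1,n_2)&(1,2)&(1,4)&(2,6)&(2,4)&(6,10)\\
\hline
\Cat_{n_1/2}\Cat_{n_2/2}&0&0&5&2&210\\
\hline
\dim\Mob&1&1&6&2&211\\
\hline
\end{array}
\]
For $n_2=0$ and even $n_1$, the correction vanishes, in agreement with~\cite{FK15,CHW26}.

\paragraph*{Outline.}
Section~\ref{sec::PDE} proves Theorem~\ref{thm::rank} and solves the system with two points. Section~\ref{sec::reduction} proves Theorems~\ref{thm::dilation} and~\ref{thm::Mobius} and Corollary~\ref{cor::dual}. Appendix~\ref{app::examples} gives explicit solutions with dual speeds.

\section{Analysis on the PDE system}\label{sec::PDE}

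Let $V_{r,s}$ be the quotient of the Verma module of weight $h_{r,s}$ by the submodule generated by its singular vector at level $rs$. We write $V_j=V_{r_j,s_j}$, and denote its generating vector by $v_j$.

\subsection{First-order formulation of the BPZ system}\label{subsec::first_order}

\begin{lemma}\label{lem::unique}
Let $\LZ$ be a smooth solution of~\eqref{eqn::BPZ} on a connected open subset of $\LX_n$. If $(\partial^{\bs\beta}\LZ)_{\bs\beta\in\sI}$ vanishes at one point, then $\LZ=0$.
\end{lemma}
\begin{proof}
Each $\LL^{(j)}_{-m}$ has order one. Every monomial of $S_{r_j,s_j}$ other than $L_{-1}^{r_js_j}$ has fewer than $r_js_j$ factors. Thus the $j$-th equation expresses $\partial_j^{r_js_j}\LZ$ through derivatives of smaller total order. By induction on the total order, every derivative of $\LZ$ is a combination of $(\partial^{\bs\beta}\LZ)_{\bs\beta\in\sI}$ with analytic coefficients. This vector therefore solves a linear ODE along every smooth path, and the claim follows.
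\end{proof}

It remains to prove that there is no hidden relation among these derivatives. We do this by a triangular change of basis.

\begin{lemma}\label{lem::free}
Let $v$ be the generating vector of $V_{r,s}$. Then $V_{r,s}$ is a free $U(\fn_2)$-module with basis $\{L_{-1}^kv:0\le k<rs\}$.
\end{lemma}
\begin{proof}
By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the Verma module is free over $U(\fn_2)$ with basis $\{L_{-1}^kv:k\ge0\}$. Since $\fn_2$ is an ideal of $\fn_1$, the vector $L_{-1}^kS_{r,s}v$ equals $L_{-1}^{rs+k}v$ plus a $U(\fn_2)$-combination of lower powers. We may therefore replace $L_{-1}^{rs+k}v$ by $L_{-1}^kS_{r,s}v$ in the basis, for all $k\ge0$. Over $U(\fn_2)$, the new vectors generate exactly the submodule that is divided out.
\end{proof}

Set
\[
W=V_1\otimes\cdots\otimes V_n,\qquad w_{\bs\beta}=L_{-1}^{\beta_1}v_1\otimes\cdots\otimes L_{-1}^{\beta_n}v_n,
\]
and let $L_k^{(j)}$ denote the action on the $j$-th factor. For $\bs x\in\LX_n$, let $\fg_{\bs x}$ be the space of rational functions of $z$ that vanish at infinity and have poles only at $x_1,\ldots,x_n$. It has the basis
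\[
\phi_{j,m}(z)=(z-x_j)^{1-m},\qquad 1\le j\le n,\quad m\ge2.
\]
For $\phi\in\fg_{\bs x}$ with Laurent expansions $\phi(z)=\sum_kc_{i,k}(z-x_i)^{k+1}$, define the operator $\rho(\phi)=\sum_{i,k}c_{i,k}L_k^{(i)}$ on $W$. We have
\[
[\rho(\phi),\rho(\psi)]=\rho(\phi'\psi-\phi\psi'),
\]
because the central terms add up to a multiple of the sum of all residues of $\phi'''\psi$, which is zero. Thus $\fg_{\bs x}$ is a Lie algebra acting on $W$.

\begin{lemma}\label{lem::triangular}
For every $\bs x\in\LX_n$, we have
\[
W=\operatorname{span}\{w_{\bs\beta}:\bs\beta\in\sI\}\oplus\rho(\fg_{\bs x})W.
\]
The components of a fixed vector in this decomposition are analytic in $\bs x$.
\end{lemma}
\begin{proof}
Grade $W$ by total level. By Lemma~\ref{lem::free}, the ordered monomials in the operators $L_{-m}^{(j)}$, $m\ge2$, applied to the vectors $w_{\bs\beta}$, form a basis of $W$. The operator $\rho(\phi_{j,m})$ equals $L_{-m}^{(j)}$ plus terms that raise the level by at most one. Hence replacing each $L_{-m}^{(j)}$ by $\rho(\phi_{j,m})$ is a unitriangular change of basis. Its entries are polynomials in the $(x_i-x_j)^{-1}$. By the PBW theorem for $\fg_{\bs x}$, the new basis vectors with a nonempty monomial span $\rho(\fg_{\bs x})W$.
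\end{proof}

We call a smooth family of linear functionals $\Phi_{\bs x}:W\to\C$ \emph{horizontal} if $\Phi_{\bs x}$ vanishes on $\rho(\fg_{\bs x})W$ and
\[
\partial_j\Phi_{\bs x}(w)=\Phi_{\bs x}(L_{-1}^{(j)}w),\qquad\text{for all }w\in W\text{ and }1\le j\le n.
\]

\begin{lemma}\label{lem::horizontal}
\begin{itemize}
\item If $\Phi$ is horizontal on an open set, then $\LZ(\bs x)=\Phi_{\bs x}(w_{\bs0})$ solves~\eqref{eqn::BPZ} there, and $\Phi_{\bs x}(w_{\bs\beta})=\partial^{\bs\beta}\LZ(\bs x)$.
\item There is a horizontal family on $\LX_n$ with any prescribed values $(\Phi_{\bs x}(w_{\bs\beta}))_{\bs\beta\in\sI}$ at a given point.
\end{itemize}
\end{lemma}
\begin{proof}
The formula for $\Phi_{\bs x}(w_{\bs\beta})$ follows from the definition. Let $w$ be a tensor whose $i$-th factor is $v_i$ for all $i\ne j$. For $m\ge2$, the identity $\Phi_{\bs x}(\rho(\phi_{j,m})w)=0$ reads
\[
\Phi_{\bs x}(L_{-m}^{(j)}w)=\LL_{-m}^{(j)}\Phi_{\bs x}(w).
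\]
The same formula holds for $m=1$. Iterating it gives $\LD_j\LZ=\Phi_{\bs x}(S_{r_j,s_j}^{(j)}w_{\bs0})=0$. This proves the first item.

For the second item, consider the module $\mathcal M$ of finite combinations of vectors in $W$ with coefficients analytic on $\LX_n$. Let $\mathcal N$ be the submodule generated by all $\rho(\phi_{j,m})w$. The operators $\nabla_i=\partial_i+L_{-1}^{(i)}$ on $\mathcal M$ commute with each other. The relation $[L_{-1},L_k]=-(k+1)L_{k-1}$ cancels the effect of moving the center of the Laurent expansion at $x_i$. Hence
\[
[\nabla_i,\rho(\phi_{j,m})]=\rho(\partial_{x_i}\phi_{j,m})=\delta_{ij}(m-1)\rho(\phi_{j,m+1}),
\]
and $\nabla_i$ preserves $\mathcal N$. By the change of basis in Lemma~\ref{lem::triangular}, the quotient $\mathcal M/\mathcal N$ is free with basis $(w_{\bs\beta})_{\bs\beta\in\sI}$. Define matrices $D_j(\bs x)$ by $\nabla_jw_{\bs\beta}\equiv\sum_{\bs\gamma}(D_j)_{\bs\beta\bs\gamma}w_{\bs\gamma}$. Commutativity of the $\nabla_j$ gives
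\[
\partial_iD_j+D_jD_i=\partial_jD_i+D_iD_j.
\]
This is the compatibility condition for the first-order system
\begin{equation}\label{eqn::first_order}
\partial_j\bs u=D_j(\bs x)\bs u,\qquad 1\le j\le n.
\end{equation}
As $\LX_n$ is convex, \eqref{eqn::first_order} has a global solution with any prescribed value at a given point. Define $\Phi$ on $\mathcal M/\mathcal N$ by $\Phi(w_{\bs\beta})=u_{\bs\beta}$. The Leibniz rule gives $\partial_j\circ\Phi=\Phi\circ\nabla_j$, so $\Phi$ is horizontal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::rank}]
The map is injective by Lemma~\ref{lem::unique} and surjective by Lemma~\ref{lem::horizontal}.
\end{proof}

Theorem~\ref{thm::rank} and Lemma~\ref{lem::unique} also show that a solution on a connected open subset extends uniquely to $\LX_n$.

\subsection{Two marked points}\label{subsec::two}
Write $[k]=\{1-k,3-k,\ldots,k-1\}$ for $k\ge1$, and $[k]=\emptyset$ for $k\le0$. Suppose $n=2$, the point $x_j$ has label $(r,s)$, and the other point has weight $\Delta(\mu)$. The projection formula of Feigin and Fuchs~\cite{FF90,IK11} states that, on functions of $x_2-x_1$,
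\begin{equation}\label{eqn::FF}
\LD_j=\pm(x_2-x_1)^{-rs}\prod_{\alpha\in[s]}\prod_{\beta\in[r]}\bigl(\LE-\Delta(\mu+\alpha+\beta t)\bigr).
\end{equation}

\begin{lemma}\label{lem::two}
Suppose that $u\le p$ or $p\mid u$, and that $v\le q$ or $q\mid v$. Let $1\le a\le\min(u,p)$ and $1\le b\le\min(v,q)$. Consider $n=2$ with the labels $(b,u)$ and $(v,a)$. Define $\ell$ and $\mu_l$ by~\eqref{eqn::ell}.
\begin{itemize}
\item We have $\Sol^{(0)}\cong\C[h]/(g_{a,b})$, with $\LE$ acting as $h$, where
\[
g_{a,b}(h)=\prod_{l=0}^{\ell-1}\prod_{\alpha\in[a]}\prod_{\beta\in[b]}\bigl(h-\Delta(\mu_l+\alpha+\beta t)\bigr).
\]
\item We have $\dim\Mob=1$ if $h_{b,u}=h_{v,a}$, and $\dim\Mob=0$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
For sets $A,B\subset\Z$, write $\Pi(B,A)=\prod_{r\in B}\prod_{s\in A}(h-\Delta(rt-s))$. By~\eqref{eqn::FF}, the two equations are Euler equations with indicial polynomials $\Pi(b+[v],u+[a])$ and $\Pi(v+[b],a+[u])$. Hence $\Sol^{(0)}$ is the cyclic module defined by their greatest common divisor. Since
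\[
b+[v]=(v+[b])\sqcup[v-b],\qquad a+[u]=(u+[a])\sqcup[u-a],
\]
the two polynomials share the factor $\Pi(v+[b],u+[a])$. This is the part $l=0$ of $g_{a,b}$. It remains to find the greatest common divisor of
\[
\Pi'=\Pi([v-b],u+[a])\qquad\text{and}\qquad\Pi''=\Pi(v+[b],[u-a]).
\]

A common root comes from indices $(r',s')$ of $\Pi'$ and $(r'',s'')$ of $\Pi''$ with $r't-s'=\pm(r''t-s'')$. We have $r''>|r'|$ and $s'>|s''|$. This excludes the plus sign, so $(r'+r'')t=s'+s''$. Both sums are positive and even, and they are at most $2v-2$ and $2u-2$ respectively. Thus $t$ is rational and
\[
r'+r''=2kq,\qquad s'+s''=2kp,\qquad\text{with }k\ge1,\quad kq<v,\quad kp<u.
\]
If $u\le p$ or $v\le q$, there is no common root and $\ell=1$, as required.

Otherwise $u=ip$ and $v=jq$, and $1\le k<\min(i,j)=\ell$. Write $s'=ip+\alpha$ and $r''=jq+\beta$, with $\alpha\in[a]$ and $\beta\in[b]$. Then
\[
r'=(2k-j)q-\beta,\qquad s''=(2k-i)p-\alpha.
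\]
Since $a\le p$ and $b\le q$, these lie in $[v-b]$ and $[u-a]$ for every choice of $(k,\alpha,\beta)$. The common root is $\Delta((i+j-2k)p+\alpha+\beta t)$. These are the roots in $g_{a,b}$ with $l=\ell-k$.

We check the multiplicities. By symmetry, assume $i\ge j$. Distinct triples $(k,\alpha,\beta)$ give distinct pairs $(r',s')$, so it suffices to show that $\Pi'$ has simple roots. Suppose $r't-s'=\pm(\hat rt-\hat s)$ for two of its indices. With the plus sign, $p$ divides $(s'-\hat s)/2$, whose absolute value is less than $p$. The two indices then coincide. With the minus sign, $p$ divides $(s'+\hat s)/2$, which must therefore equal $ip$. This gives $(r'+\hat r)/2=iq\ge v$, which is impossible. The first item follows.

For the second item, a function killed by $\LT$ and $\LE$ is a multiple of $\LZ=(x_2-x_1)^{-h_1-h_2}$. It satisfies $\LW\LZ=(h_1-h_2)(x_1-x_2)\LZ$, so we need $h_1=h_2$. In that case we may take $\mu=rt-s$ in~\eqref{eqn::FF}. The factor with $\alpha=s-1$ and $\beta=1-r$ is $\LE-\Delta(t-1)=\LE$. Hence $\LZ$ solves both equations.
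\end{proof}

\section{Reduction to two marked points}\label{sec::reduction}

Section~\ref{subsec::prelim} states the results that we take from the literature. Section~\ref{subsec::Ward} identifies the Ward operators on $\Sol$ with Virasoro generators. Section~\ref{subsec::reduction} completes the proofs.

\subsection{Preliminaries}\label{subsec::prelim}

\paragraph*{Fusion product.}
Let $\mathcal O$ be the category of lower-bounded $C_1$-cofinite generalized modules over the universal Virasoro vertex algebra of central charge $c$. Its objects are direct sums of generalized $L_0$-eigenspaces, with spectrum bounded below and $\dim M/\fn_2M<\infty$. It contains every $V_{r,s}$. By~\cite{CJORY21}, it is a braided tensor category in the sense of~\cite{HLZ}, with product $\boxtimes$ and unit $V_{1,1}$. We use two standard properties~\cite{Hua05,HLZ}.
\begin{itemize}
\item Each product $M\boxtimes M'$ comes with a logarithmic intertwining operator $\mathcal Y(m,x)m'$, whose coefficients span $M\boxtimes M'$.
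\item Matrix elements of a product of $n$ intertwining operators converge absolutely when $|x_n|>\cdots>|x_1|>0$.
\end{itemize}

\paragraph*{The two level-two modules.}
The modules $V_{1,2}$ and $V_{2,1}$ are rigid and self-dual in $\mathcal O$. Up to sign, their intrinsic dimensions are $2\cos(\pi/t)$ and $2\cos(\pi t)$. In particular, fusion with either of them is exact. These facts and the following rules are proved in the references indicated. Modules with an index zero are understood to vanish.
\begin{itemize}
\item If $t$ is irrational~\cite{CJORY21}, then
\begin{equation}\label{eqn::generic_rules}
V_{1,2}\boxtimes V_{r,s}\cong V_{r,s-1}\oplus V_{r,s+1},\qquad V_{2,1}\boxtimes V_{r,s}\cong V_{r-1,s}\oplus V_{r+1,s}.
\end{equation}
\item Suppose $p,q\ge2$~\cite{MS24}. Let $K_{r,s}$ be the Kac modules of~\cite{MRR15}. They have the same characters as the $V_{r,s}$, and they equal $V_{r,s}$ for the labels $(1,1),(1,2),(2,1)$. For all $r,s\ge1$, there are exact sequences
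\[
0\to K_{r,s-1}\to K_{1,2}\boxtimes K_{r,s}\to K_{r,s+1}\to0,\qquad
0\to K_{r-1,s}\to K_{2,1}\boxtimes K_{r,s}\to K_{r+1,s}\to0.
\]
\item Suppose $q=1$ and $p\ge2$~\cite{MY20}. The first rule in~\eqref{eqn::generic_rules} holds for $s<p$, and the second for $s\le p$. The composition factors of $V_{1,2}\boxtimes V_{r,p}$ are $V_{r,p-1}$ (twice), $V_{r-1,1}$ and $V_{r+1,1}$. The case $p=1$, $q\ge2$ follows by exchanging $r$ and $s$.
\item If $t=1$~\cite{McR20}, then $V_{1,2}=V_{2,1}$, and the second rule in~\eqref{eqn::generic_rules} holds for $s=1$.
\end{itemize}

\paragraph*{Verma modules.}
Suppose $t$ is rational, and $p\mid s$ or $q\mid r$. Then the maximal submodule of the Verma module of weight $h_{r,s}$ is generated by a single singular vector~\cite{FF90,IK11}. Its level is the least product $r's'$ over all $r',s'\ge1$ with $h_{r',s'}=h_{r,s}$.

\paragraph*{Tilting modules.}
The additive idempotent completion of the Temperley--Lieb category with loop weight $\pm2\cos(\pi/t)$ is the category of tilting modules for quantum $\mathfrak{sl}_2$; see~\cite{And92,Ost08}. Its indecomposable objects $T_s$, $s\ge1$, have the characters $\tau_s$, and $T_2$ is the generating object. Characters are multiplicative and determine objects up to isomorphism. We write $\widetilde T_r$ for the corresponding objects with loop weight $\pm2\cos(\pi t)$. Their characters are $\widetilde\tau_r$.

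A rigid self-dual object defines a monoidal functor from the Temperley--Lieb category whose loop weight is its intrinsic dimension. As in~\cite{MY23}, we apply this to $V_{2,1}$ and $V_{1,2}$, and take the fusion product of the two images. For tilting modules $B$ and $A$ of the two kinds, we obtain a module $\Theta(B,A)\in\mathcal O$. It is additive in each argument and satisfies
\begin{equation}\label{eqn::Theta}
\Theta(B\otimes B',A\otimes A')\cong\Theta(B,A)\boxtimes\Theta(B',A'),\qquad
\Theta(\widetilde T_1,T_2)\cong V_{1,2},\qquad \Theta(\widetilde T_2,T_1)\cong V_{2,1}.
\end{equation}

\subsection{Ward operators and Virasoro generators}\label{subsec::Ward}
Set $F=V_n\boxtimes\cdots\boxtimes V_1$. We regard $(F/\fn_2F)^*$ as the space of functionals on $F$ that vanish on $\fn_2F$. It is stable under composition with $L_{-1}$ and $L_0$.

\begin{lemma}\label{lem::injection}
For arbitrary labels, there is an injective linear map $\varphi\mapsto\LZ_\varphi$ from $(F/\fn_2F)^*$ to $\Sol$ such that
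\[
\LT\LZ_\varphi=\LZ_{\varphi\circ L_{-1}},\qquad \LE\LZ_\varphi=\LZ_{\varphi\circ L_0}.
\]
If $\varphi\circ L_{-1}=\varphi\circ L_0=0$, then $\varphi\circ L_1\in(F/\fn_2F)^*$ and $\LW\LZ_\varphi=\LZ_{\varphi\circ L_1}$.
\end{lemma}
\begin{proof}
The quotient $F/\fn_2F$ is finite-dimensional, so $\varphi$ lies in the graded dual of $F$. For $0<x_1<\cdots<x_n$, define
\[
\Phi_{\bs x}(m_1\otimes\cdots\otimes m_n)=\varphi\bigl(\mathcal Y(m_n,x_n)\cdots\mathcal Y(m_1,x_1)\mathbf 1\bigr),
\]
where $\mathbf1$ is the vacuum vector and the $\mathcal Y$ are the operators attached to the successive fusion products.

Insert the field $\sum_kL_kz^{-k-2}$ in this matrix element. By the Jacobi identity, the result is a rational function of $z$ with poles only at the $x_j$. Its Laurent expansion at $x_j$ is $\sum_k(z-x_j)^{-k-2}\Phi_{\bs x}(L_k^{(j)}w)$, where $w=m_1\otimes\cdots\otimes m_n$. It is $O(1/z)$ at infinity, because $\varphi$ vanishes on $\fn_2F$. Multiplying by $\phi\in\fg_{\bs x}$ and summing the residues gives $\Phi_{\bs x}(\rho(\phi)w)=0$. Together with $\partial_x\mathcal Y(m,x)=\mathcal Y(L_{-1}m,x)$, this shows that $\Phi$ is horizontal. By Lemma~\ref{lem::horizontal}, $\Phi_{\bs x}(w_{\bs0})$ is a solution. Let $\LZ_\varphi$ be its extension to $\LX_n$.

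If $\LZ_\varphi=0$, then $\Phi_{\bs x}(w_{\bs\beta})=0$ for all $\bs\beta$, and Lemma~\ref{lem::triangular} gives $\Phi_{\bs x}=0$. All coefficients of the series defining $\Phi$ then vanish. The coefficients of the product of intertwining operators span $F$, so $\varphi=0$.

The three formulas follow from $L_k\mathbf1=0$ and
\[
[L_k,\mathcal Y(v_j,x)]=\bigl(x^{k+1}\partial_x+(k+1)h_jx^k\bigr)\mathcal Y(v_j,x),\qquad k=-1,0,1.
\]
Finally, $L_1L_{-m}=L_{-m}L_1+(m+1)L_{1-m}$. Hence $\varphi\circ L_1$ vanishes on $\fn_2F$ whenever $\varphi$ vanishes on $\fn_1F$.
\end{proof}

To prove surjectivity, we compute characters. For $0<y<1$, let $\ch M=\sum_h\dim M_h\,y^h$, where $M_h$ is the generalized $L_0$-eigenspace. Set
\[
e(\mu)=\frac{y^{\Delta(\mu)}}{\prod_{k\ge1}(1-y^k)},\qquad \cc_{r,s}=e(rt-s)-e(rt+s).
\]
Thus $\cc_{r,s}=\ch V_{r,s}$ for $r,s\ge1$, and $\cc_{r,0}=\cc_{0,s}=0$.

\begin{lemma}\label{lem::character}
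If $B$ and $A$ have characters $\sum_r\beta_r\chi_r$ and $\sum_s\alpha_s\chi_s$, then $\ch\Theta(B,A)=\sum_{r,s}\beta_r\alpha_s\cc_{r,s}$.
\end{lemma}
\begin{proof}
On the span of the $e(\mu)$, define $Je(\mu)=e(\mu+1)+e(\mu-1)$ and $\widetilde Je(\mu)=e(\mu+t)+e(\mu-t)$. These operators are well defined, since $e(\mu)=e(-\mu)$ are the only linear relations. They satisfy
\[
J\cc_{r,s}=\cc_{r,s-1}+\cc_{r,s+1},\qquad \widetilde J\cc_{r,s}=\cc_{r-1,s}+\cc_{r+1,s}.
\]
In each of the four cases of Section~\ref{subsec::prelim}, we are given a family of modules containing the unit. Fusing a member with $V_{1,2}$ or $V_{2,1}$ gives a module filtered by members of the family. On characters, these operations act as $J$ and $\widetilde J$. This is immediate except for $V_{1,2}\boxtimes V_{r,p}$ with $q=1$, where it follows from
\[
\cc_{r,p+1}=\cc_{r,p-1}+\cc_{r-1,1}+\cc_{r+1,1}\qquad\text{for }t=p.
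\]
By exactness, $\ch\Theta(\widetilde T_2^{\otimes j},T_2^{\otimes i})=\widetilde J^jJ^i\cc_{1,1}$. This is the claim for tensor powers. Both sides of the claim are additive in $B$ and $A$, and every character is an integer combination of powers of $\chi_2$. The general case follows.
\end{proof}

\begin{lemma}\label{lem::admissible}
If $(r,s)$ is admissible, then $\Theta(\widetilde T_r,T_s)\cong V_{r,s}$.
\end{lemma}
\begin{proof}
Write $M=\Theta(\widetilde T_r,T_s)$. We have $\widetilde\tau_r=\chi_r$ and $\tau_s=\chi_s$, so $\ch M=\cc_{r,s}$ by Lemma~\ref{lem::character}. It suffices to show that $\dim M/\fn_1M=1$. Indeed, $M$ is then a quotient of the Verma module of weight $h_{r,s}$. The kernel starts at level $rs$, so it contains the singular vector at that level. Comparing characters gives $M\cong V_{r,s}$.

Suppose first that $r=1$ and $s=ip$. The labels with weight $h_{1,ip}$ are $((i'-i)q+1,i'p)$ with $i'\ge i$, and $((i'+i)q-1,i'p)$ with $i'\ge1$. The least level among them is $ip$, so $V_{1,ip}$ is simple. A lowest weight vector of $M$ generates a submodule with quotient $V_{1,ip}$. Since the characters agree, $M\cong V_{1,ip}$.

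Suppose next that $r=1$ and $s\le p$. The cases $s=1,2$ hold by definition. Assume the claim for some $s$ with $2\le s<p$. Then
\[
V_{1,2}\boxtimes V_{1,s}\cong\Theta(\widetilde T_1,T_{s-1})\oplus\Theta(\widetilde T_1,T_{s+1}).
\]
By Lemmas~\ref{lem::injection} and~\ref{lem::two}, the quotient of the left side by the action of $\fn_1$ has dimension at most two. Each summand on the right contributes at least one, hence exactly one. This proves the claim for $s+1$.

The same arguments apply to the labels $(r,1)$. For a general admissible label, \eqref{eqn::Theta} now gives $M\cong V_{r,1}\boxtimes V_{1,s}$. Apply Lemma~\ref{lem::two} with $(u,v)=(s,r)$ and $a=b=1$. Since $r\le q$ or $s\le p$, we have $\ell=1$. Lemma~\ref{lem::injection} then gives $\dim M/\fn_1M\le1$.
\end{proof}

For $M\in\mathcal O$, define
\[
H(M)=(M/\fn_1M)^*,\qquad I(M)=\Bigl(M\Big/\sum_{k\le1}L_kM\Bigr)^*.
\]
We view $H(M)$ as a $\C[h]$-module, with $h$ acting by composition with $L_0$. Both constructions are additive in $M$.

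\begin{proposition}\label{prop::identify}
For admissible labels, we have
\begin{equation}\label{eqn::decomposition}
F\cong\bigoplus_{r,s\ge1}\Theta(\widetilde T_r,T_s)^{\oplus\widetilde\sD_r\sD_s},
\end{equation}
and the map of Lemma~\ref{lem::injection} is an isomorphism. It restricts to isomorphisms $H(F)\cong\Sol^{(0)}$ and $I(F)\cong\Mob$. The first of them intertwines $h$ and $\LE$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem::admissible} and~\eqref{eqn::Theta}, we have $F\cong\Theta(\bigotimes_j\widetilde T_{r_j},\bigotimes_jT_{s_j})$. Decomposing both arguments according to~\eqref{eqn::multiplicities} gives~\eqref{eqn::decomposition}. Lemma~\ref{lem::character} gives $\ch F=\sum_{r,s}\widetilde\sB_r\sB_s\cc_{r,s}$.

A graded complement of $\fn_2F$ generates $F$ over $U(\fn_2)$. Therefore
\[
\ch(F/\fn_2F)\ge\prod_{k\ge2}(1-y^k)\cdot\ch F=\sum_{r,s}\widetilde\sB_r\sB_s\,y^{h_{r,s}}\frac{1-y^{rs}}{1-y}.
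\]
Let $y\uparrow1$, and evaluate~\eqref{eqn::multiplicities} at $z=1$. We obtain
\[
\dim F/\fn_2F\ge\sum_{r,s}\widetilde\sB_r\sB_s\,rs=\prod_jr_js_j.
\]
By Theorem~\ref{thm::rank}, the right side is $\dim\Sol$. The injection of Lemma~\ref{lem::injection} is thus an isomorphism. The last assertions follow from the formulas in that lemma.
\end{proof}

\subsection{Proof of Theorems~\ref{thm::dilation} and~\ref{thm::Mobius}}\label{subsec::reduction}
By Proposition~\ref{prop::identify}, it remains to compute $H$ and $I$ for each module $\Theta(\widetilde T_r,T_s)$. The next lemma expresses this module through systems with two points.

\begin{lemma}\label{lem::regroup}
Write $s=u+a$ and $r=v+b$ as in~\eqref{eqn::uv}. In the Grothendieck group of $\mathcal O$ with respect to direct sums,
\begin{equation}\label{eqn::regroup}
\bigl[\Theta(\widetilde T_r,T_s)\bigr]=\sum_{\epsilon,\epsilon'\in\{\pm1\}}\epsilon\epsilon'\,\bigl[V_{b+\epsilon',u}\boxtimes V_{v,a+\epsilon}\bigr],
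\end{equation}
where terms with a nonpositive index are omitted. In every term, both labels are admissible and satisfy the hypotheses of Lemma~\ref{lem::two}.
\end{lemma}
\begin{proof}
Set $\chi_k=0$ and $T_k=0$ for $k\le0$. Then $\tau_s=\chi_u(\chi_{a+1}-\chi_{a-1})$. We have $a+1\le\min(u,p)$, and either $u<p$ or $p\mid u$. Hence $T_u$ and $T_{a\pm1}$ have the characters $\chi_u$ and $\chi_{a\pm1}$, and
\[
T_s\oplus(T_u\otimes T_{a-1})\cong T_u\otimes T_{a+1}.
\]
The same relation holds for $\widetilde T_r$. We now pair the large factor of each kind with the small factor of the other kind. By~\eqref{eqn::Theta} and Lemma~\ref{lem::admissible},
\[
\Theta(\widetilde T_v\otimes\widetilde T_{b'},T_u\otimes T_{a'})\cong\Theta(\widetilde T_{b'},T_u)\boxtimes\Theta(\widetilde T_v,T_{a'})\cong V_{b',u}\boxtimes V_{v,a'}
\]
for positive $a'=a\pm1$ and $b'=b\pm1$. Additivity of $\Theta$ gives~\eqref{eqn::regroup}.
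\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::dilation}]
Apply $H$ to~\eqref{eqn::regroup}, and use Proposition~\ref{prop::identify} with $n=2$ together with Lemma~\ref{lem::two}. This gives
\begin{equation}\label{eqn::inclusion}
\bigl[H(\Theta(\widetilde T_r,T_s))\bigr]=\sum_{\epsilon,\epsilon'}\epsilon\epsilon'\,\bigl[\C[h]/(g_{a+\epsilon,b+\epsilon'})\bigr].
\end{equation}
The identity holds in the Grothendieck group of finite-dimensional $\C[h]$-modules with respect to direct sums. This group is free on the Jordan blocks.

All four polynomials are products of factors of $g_{a+1,b+1}$, so we determine when two of these factors coincide. For irrational $t$ there is only one factor. Suppose $t$ is rational, and
\[
\mu_l+\alpha+\beta t=\pm(\mu_{l'}+\alpha'+\beta't),\qquad \alpha,\alpha'\in[a+1],\quad\beta,\beta'\in[b+1].
\]
Set $\xi=(\alpha\mp\alpha')/2$ and $\eta=(\beta\mp\beta')/2$. These are integers with $|\xi|\le a<p$ and $|\eta|\le b<q$.
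\begin{itemize}
\item With the plus sign, $(l-l')p+\xi+\eta t=0$. Then $q\mid\eta$, so $\eta=0$. It follows that $\xi=0$ and $l=l'$, so the two factors are the same.
\item With the minus sign, write $\mu_0=\sigma(vt-u)$ with $\sigma=\pm1$. Then
\[
(\sigma v+\eta)t=\sigma u-\xi-(l+l')p.
\]
Hence $q\mid\sigma v+\eta$ and $p\mid\sigma u-\xi$. If $r<q$, then $v=r$ and $\eta=0$, which is impossible. Thus $q\mid v$ and $\eta=0$. In the same way, $p\mid u$ and $\xi=0$. We are left with $\mu_0+(l+l')p=0$. Therefore $vt=u$, $l=l'=0$ and $(\alpha',\beta')=-(\alpha,\beta)$.
\end{itemize}
So the only possible coincidence is between the indices $(0,\alpha,\beta)$ and $(0,-\alpha,-\beta)$, and it occurs exactly when $vt=u$. The index set of each of the four polynomials is invariant under this sign change. Hence each Jordan block of $\C[h]/(g_{a+1,b+1})$ either appears whole in a given term of~\eqref{eqn::inclusion} or does not appear.

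Since $[a+1]\setminus[a-1]=\{a,-a\}$, and likewise for $b$, inclusion--exclusion leaves exactly the blocks of $\C[h]/(f_{r,s})$. Thus $H(\Theta(\widetilde T_r,T_s))\cong\C[h]/(f_{r,s})$. The same analysis gives the statement on multiple roots. The theorem now follows from Proposition~\ref{prop::identify}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::Mobius}]
Apply $I$ to~\eqref{eqn::regroup}. By Proposition~\ref{prop::identify} and Lemma~\ref{lem::two}, the term with indices $a'=a\pm1$ and $b'=b\pm1$ contributes if and only if $b't-u=\pm(vt-a')$.
\begin{itemize}
\item With the plus sign, $(v-b')t=a'-u$. The left side is nonnegative and the right side is nonpositive, so $u=a'$ and $v=b'$. The condition $u=a'$ means $a'=a+1$ and $s\in\{1,2p-1\}$. Similarly, $b'=b+1$ and $r\in\{1,2q-1\}$.
\item With the minus sign, $(v+b')t=u+a'$. Thus $t$ is rational, and $u+a'=kp$ and $v+b'=kq$ for some $k\ge1$. If $s<p$, then $a'=1$. If $s\ge p$, then $a'=p$. In both cases $a'=a+1$ and $s=kp-1$. Similarly, $b'=b+1$ and $r=kq-1$.
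\end{itemize}
Only the term $\epsilon=\epsilon'=1$ can therefore contribute. We conclude that $\dim I(\Theta(\widetilde T_r,T_s))=1$ if
\begin{equation}\label{eqn::pairs}
(r,s)\in\{1,2q-1\}\times\{1,2p-1\}\qquad\text{or}\qquad(r,s)=(kq-1,kp-1)\text{ for some }k\ge1,
\end{equation}
and that this dimension is zero otherwise. For irrational $t$, only $(r,s)=(1,1)$ occurs.

The pair $(kq-1,kp-1)$ belongs to the first family exactly when $k=2$; for $k=1$ this would require $p=q=2$. The character $\chi_1$ occurs in $\tau_s$ exactly when $s\in\{1,2p-1\}$, and then it occurs once. The sum of $\sD_s$ over this set is thus $\sB_1$, and likewise for $r$. Summing $\widetilde\sD_r\sD_s$ over the pairs~\eqref{eqn::pairs} gives~\eqref{eqn::Mobius}.
\end{proof}

To check~\eqref{eqn::alternating}, note that for $p\ge2$ the definition of $\tau_s$ gives
\[
\sB_{kp-1}=\sD_{kp-1}+\sD_{kp+1},\qquad \sB_{kp+1}=\sD_{kp+1}+\sD_{(k+2)p-1}.
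\]
The sum in~\eqref{eqn::alternating} then telescopes. For $p=1$, we have $\sD_s=\sB_s$, and it telescopes again.

\begin{proof}[Proof of Corollary~\ref{cor::dual}]
The two products in~\eqref{eqn::multiplicities} are $\chi_2^{n_1}$ and $\chi_2^{n_2}$. Hence
\[
\sB_1=\Cat_{n_1/2},\qquad \sum_s\sB_s=\binom{n_1}{\lfloor n_1/2\rfloor},\qquad \sD_{n_1+1}=1,
\]
and $\sD_s=0$ for $s>n_1+1$. The same holds for $n_2$.

The degree of $f_{r,s}$ is $\ell$ times the product of the numbers of terms in $\tau_s$ and $\widetilde\tau_r$. By Theorem~\ref{thm::dilation},
\[
\dim\Sol^{(0)}\ge\Bigl(\sum_s\sB_s\Bigr)\Bigl(\sum_r\widetilde\sB_r\Bigr).
\]
The inequality is strict if and only if some pair $(r,s)$ with $\widetilde\sD_r\sD_s>0$ has $\ell\ge2$. This happens exactly when $n_1+1\ge2p$ and $n_2+1\ge2q$, which proves the first item.

The formula in the second item is~\eqref{eqn::Mobius}. For $(n_1,n_2)=(4p-2,4q-2)$, its term with $k=4$ equals one.
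\end{proof}

\appendix
\section{Explicit solutions with dual speeds}\label{app::examples}

We illustrate Corollary~\ref{cor::dual} by solutions that can be checked directly. Assign the charge $e_j=1$ to the points of speed $\kappa$, and $e_j=-t$ to the points of speed $16/\kappa$. Define
\[
\LZ_0=\prod_{i<j}(x_j-x_i)^{e_ie_j/(2t)},\qquad \delta_j=e_j^{-1}\partial_j,\qquad N_k=\sum_je_jx_j^k.
\]
Substituting $\LZ=\LZ_0G$ turns~\eqref{eqn::BPZ_two} into
\begin{equation}\label{eqn::renormalized}
t\,\delta_j^2G+\sum_{i\ne j}e_i\,\frac{\delta_jG-\delta_iG}{x_j-x_i}=0,\qquad 1\le j\le n.
\end{equation}
For a single speed, this is the renormalized system of~\cite{CHW26}. For two speeds, it is of deformed Calogero--Moser type~\cite{SV04}.

\paragraph*{The correction term.}
The choice $G=1$ gives the positive Coulomb gas solution $\LZ_0$, without screening variables. It satisfies all three Ward identities exactly when $N_0=2t-2$. This means that $(n_1,n_2)=(kp-2,kq-2)$ for some $k$. These are the least values of $(n_1,n_2)$ for which the $k$-th term of~\eqref{eqn::Mobius} can be nonzero.

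\paragraph*{An additional translation-invariant solution.}
For $G=N_0N_2-N_1^2$, the left side of~\eqref{eqn::renormalized} equals $2(N_0-1)(N_0+t)$. Take $\kappa=2$ and $(n_1,n_2)=(1,3)$, so that $N_0=-t$. Then $\LZ_0G$ is a translation-invariant solution, and its $\LE$-eigenvalue is $15/8$. This is the root with $l=1$ of $f_{4,2}$. It raises $\dim\Sol^{(0)}$ from the generic value three to four.

\paragraph*{Positivity.}
Let $\kappa\ne4$ and $n_1=n_2=2$. Denote the points of speed $\kappa$ by $y_1,y_2$, and the other two by $y_3,y_4$. By Corollary~\ref{cor::dual}, the space $\Mob$ is one-dimensional. It is spanned by
\[
|y_1-y_2|^{-2h_{1,2}}\,|y_3-y_4|^{-2h_{2,1}}\,\frac{A+B}{\sqrt{|AB|}},\qquad A=(y_1-y_3)(y_2-y_4),\quad B=(y_1-y_4)(y_2-y_3).
\]
This function changes sign exactly when the two pairs of points are interlaced. Thus the dimensions do not depend on the order of the speeds along the boundary, but the cone of positive solutions does. We leave the description of this cone open.

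\begin{thebibliography}{CJORY21}

\bibitem[And92]{And92}
H.~H. Andersen. Tensor products of quantized tilting modules. \emph{Comm. Math. Phys.}, 149:149--159, 1992.

\bibitem[BPZ84]{BPZ84}
A.~A. Belavin, A.~M. Polyakov, and A.~B. Zamolodchikov. Infinite conformal symmetry in two-dimensional quantum field theory. \emph{Nuclear Phys. B}, 241:333--380, 1984.

\bibitem[CHW26]{CHW26}
M.~Chen, C.~Huang, and H.~Wu. Classification of commutation relation for multi-chordal SLE. arXiv:2610.04362, 2026.

\bibitem[CJORY21]{CJORY21}
T.~Creutzig, C.~Jiang, F.~Orosz Hunziker, D.~Ridout, and J.~Yang. Tensor categories arising from the Virasoro algebra. \emph{Adv. Math.}, 380:107601, 2021.

\bibitem[DF84]{DF84}
Vl.~S. Dotsenko and V.~A. Fateev. Conformal algebra and multipoint correlation functions in 2D statistical models. \emph{Nuclear Phys. B}, 240:312--348, 1984.

\bibitem[Dub07]{Dub07}
J.~Dub\'edat. Commutation relations for Schramm--Loewner evolutions. \emph{Comm. Pure Appl. Math.}, 60:1792--1847, 2007.

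\bibitem[FF90]{FF90}
B.~L. Feigin and D.~B. Fuchs. Representations of the Virasoro algebra. In \emph{Representation of Lie groups and related topics}, pages 465--554. Gordon and Breach, 1990.

\bibitem[FK15]{FK15}
S.~M. Flores and P.~Kleban. A solution space for a system of null-state partial differential equations, Parts 1--3. \emph{Comm. Math. Phys.}, 333:389--434, 435--481, 597--667, 2015.

\bibitem[Gra07]{Gra07}
K.~Graham. On multiple Schramm--Loewner evolutions. \emph{J. Stat. Mech.}, P03008, 2007.

\bibitem[HLZ]{HLZ}
Y.-Z. Huang, J.~Lepowsky, and L.~Zhang. Logarithmic tensor category theory, Parts I--VIII. In particular Part III, arXiv:1012.4197, and Part VII, arXiv:1110.1929.

\bibitem[Hua05]{Hua05}
Y.-Z. Huang. Differential equations and intertwining operators. \emph{Commun. Contemp. Math.}, 7:375--400, 2005.

\bibitem[HW26]{HW26}
C.~Huang and H.~Wu. Classification of commutation relation for multi-radial SLE. arXiv:2609.19739, 2026.

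\bibitem[IK11]{IK11}
K.~Iohara and Y.~Koga. \emph{Representation theory of the Virasoro algebra}. Springer, 2011.

\bibitem[KP20]{KP20}
K.~Kyt\"ol\"a and E.~Peltola. Conformally covariant boundary correlation functions with a quantum group. \emph{J. Eur. Math. Soc.}, 22:55--118, 2020.

\bibitem[McR20]{McR20}
R.~McRae. On the tensor structure of modules for compact orbifold vertex operator algebras. \emph{Math. Z.}, 296:409--452, 2020.

\bibitem[MRR15]{MRR15}
A.~Morin-Duchesne, J.~Rasmussen, and D.~Ridout. Boundary algebras and Kac modules for logarithmic minimal models. \emph{Nuclear Phys. B}, 899:677--769, 2015.

\bibitem[MS24]{MS24}
R.~McRae and V.~Sopin. Fusion and (non)-rigidity of Virasoro Kac modules in logarithmic minimal models at $(p,q)$-central charge. \emph{Phys. Scr.}, 99:035233, 2024.

\bibitem[MY20]{MY20}
R.~McRae and J.~Yang. Structure of Virasoro tensor categories at central charge $13-6p-6p^{-1}$ for integers $p>1$. arXiv:2011.02170.

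\bibitem[MY23]{MY23}
R.~McRae and J.~Yang. The non-semisimple Kazhdan--Lusztig category for affine $\mathfrak{sl}_2$ at admissible levels. arXiv:2312.01088.

\bibitem[Nah94]{Nah94}
W.~Nahm. Quasi-rational fusion products. \emph{Internat. J. Modern Phys. B}, 8:3693--3702, 1994.

\bibitem[Ost08]{Ost08}
V.~Ostrik. Module categories over representations of $SL_q(2)$ in the non-semisimple case. \emph{Geom. Funct. Anal.}, 17:2005--2017, 2008.

\bibitem[Pel20]{Pel20}
E.~Peltola. Basis for solutions of the Benoit \& Saint-Aubin PDEs with particular asymptotics properties. \emph{Ann. Inst. Henri Poincar\'e D}, 7:1--73, 2020.

\bibitem[RP07]{RP07}
J.~Rasmussen and P.~A. Pearce. Fusion algebras of logarithmic minimal models. \emph{J. Phys. A}, 40:13711--13733, 2007.

\bibitem[SV04]{SV04}
A.~N. Sergeev and A.~P. Veselov. Deformed quantum Calogero--Moser problems and Lie superalgebras. \emph{Comm. Math. Phys.}, 245:249--278, 2004.

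\bibitem[Xu26]{Xu26}
S.~Xu. Exactness and Drinfeld--Sokolov realization of the McRae--Yang tensor functors. arXiv:2608.13869, 2026.

\end{thebibliography}
\end{document}
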